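\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title{Kostant's problem for arbitrary simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which algebras occur as the algebra of adjointly finite
endomorphisms of a simple module over a complex semi-simple Lie algebra. For
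each primitive ideal there are finitely many, and they correspond to the
connected simple algebras in a fusion category. This reduces Kostant's problem
for an arbitrary simple module to the same problem for one highest weight
module and finitely many vanishing conditions. For $\mathfrak{sl}_n$ and an
integral central character, the answer depends only on the annihilator.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Let $L$ be a simple module over a complex semi-simple Lie algebra $\g$. The
linear endomorphisms of $L$ on which the adjoint action of $\g$ is locally
finite form an algebra $\cL(L,L)$ containing $U(\g)/\Ann(L)$. Kostant's
problem, see \cite{Jo80}, asks when this inclusion is an equality.

The question is posed for all simple modules. These are classified only for
$\mathfrak{sl}_2$, and most of the literature deals with highest weight
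modules. This includes the solution for fully commutative permutations by
Mackaay, Mazorchuk and Miemietz in \cite{MMM22} and the work that followed it.
Outside category $\mathcal{O}$, the results we know of concern particular
families of modules or of annihilators, see Subsection~\ref{s3.2}.

In this paper, the Lie algebra, the central character and the simple module
are all arbitrary. To each primitive ideal $I$ one attaches a fusion category
$\cA$ of Harish-Chandra bimodules and a simple highest weight module $L_I$
with annihilator $I$. For the trivial central character, $L_I$ is indexed by a
Duflo involution. Our main result, Theorem~\ref{thm-main}, says the following:
\begin{itemize}
\item if $L$ is simple with annihilator $I$, then $\cL(L,L)$ is determined by
one of the finitely many connected simple algebras in $\cA$;
\item every such algebra comes from some simple module $L$;
\item the answer to Kostant's problem for $L$ is positive if and only if it is
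positive for $L_I$ and the algebra attached to $L$ is the unit object of $\cA$.
\end{itemize}
The first two statements give the complete list of the algebras $\cL(L,L)$.
Highest weight modules account for only a part of this list.

For $\mathfrak{sl}_n$, the last condition is automatic whenever the central
character is integral or $L$ is a weight module, see Corollary~\ref{cor-A}. So
the answer of \cite{MMM22}, and every other answer for a permutation, holds
for all simple modules with the same annihilator. We do not decide the
problem for the modules $L_I$ themselves, and this case remains open.

The first and the third statement have short proofs, given Losev's results
\cite{Lo11} on $W$-algebras. Most of the work goes into the second one. It
requires a simple module with prescribed adjointly finite endomorphisms and no
others. Our construction has three steps:
\begin{itemize}
\item we build a Whittaker module over $\C(t)$ whose character moves along a
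line with the largest possible monodromy;
\item we equip it with a connection, generic enough to exclude all unwanted
endomorphisms;
\item we pass to the cokernel of the connection on a suitable lattice.
\end{itemize}
The tools in these steps are standard: Skryabin's equivalence, exponential
twists of connections and Kashiwara's lemma. Sections~\ref{s2} and \ref{s3}
contain preliminaries. The main result is proved in Sections~\ref{s4} and
\ref{s5}, and its consequences are collected in Section~\ref{s6}.

\section{Harish-Chandra bimodule preliminaries}\label{s2}

\subsection{Setup}\label{s2.1}

Let $G$ be the simply connected group of $\g$, with center $Z$, and set
$U=U(\g)$. Fix a triangular decomposition, with Cartan subalgebra
$\mathfrak{h}$ and Weyl group $W$. Unadorned tensor products are over $\C$.
The letter $E$ always denotes a finite dimensional $\g$-module.

For $\g$-modules $M$ and $N$, we write $\cL(M,N)$ for the bimodule of
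adjointly finite linear maps from $M$ to $N$. If an algebra $R$ acts on both
modules and commutes with $\g$, then $\cL_R(M,N)$ consists of the $R$-linear
maps in $\cL(M,N)$.

A Harish-Chandra bimodule is a finitely generated $U$-$U$-bimodule with
locally finite adjoint action. Such a bimodule $X$ is a quotient of some
$E\otimes U$, and it is finitely generated on each side. We have
\begin{equation}\label{eq-adj}
\Hom_{U\text{-}U}(X,\cL(M,N))\cong\Hom_\g(X\otimes_U M,N).
\end{equation}

\subsection{Small bimodules}\label{s2.2}

From now on, we fix a primitive ideal $I\subset U$ and set $A=U/I$. The
associated variety of $A$ is the closure of a nilpotent orbit $\mathbb{O}$,
see \cite{Jo85}. Let $\cH$ be the category of Harish-Chandra bimodules killed
by $I$ on both sides. Its objects have finite length, and it has finitely many
simple objects, see \cite[Kapitel~6]{Ja}.

An $A$-$A$-bimodule whose adjoint action is locally finite with finite
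multiplicities belongs to $\cH$. Indeed, choose a simple $\g$-submodule in
each simple object of $\cH$. The total multiplicity of these modules bounds
the length of every finitely generated subbimodule.

The prime algebra $A$ has a unique minimal non-zero ideal $A_0$. Call
$X\in\cH$ \emph{small} if its associated variety does not meet $\mathbb{O}$.
This variety is also the associated variety of $U$ modulo either annihilator
of $X$. Moreover, a proper quotient of a prime noetherian algebra of finite
Gelfand--Kirillov dimension has strictly smaller dimension, see \cite{BK}.
Therefore
\begin{equation}\label{eq-small}
X\text{ is small}\quad\Leftrightarrow\quad A_0X=0
\quad\Leftrightarrow\quad XA_0=0.
\end{equation}
Let $\cA$ be the Serre quotient of $\cH$ by the small bimodules. It is
monoidal with respect to $\otimes_A$. Its simple objects are given by the
finite set $\Irr$ of isomorphism classes of simple bimodules in $\cH$ which
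are not small. The unit object is $A$, which is isomorphic to $A_0$ in $\cA$.

\subsection{$W$-algebras}\label{s2.3}

Fix an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e\in\mathbb{O}$, and let
$\g=\bigoplus_i\g(i)$ be the grading by $\ad\,h$. Let $G_0$ be the centralizer
of $h$ in $G$ and let $Q\subset G_0$ be the centralizer of the triple. Set
$\Gamma=Q/Q^\circ$ and $\chi=(e,{}_-)$, where $({}_-,{}_-)$ is the Killing
form. Set also
\[
\n=\bigoplus_{i\leq-1}\g(i),\qquad \m^0=\bigoplus_{i\leq-2}\g(i),\qquad
\m=\ell\oplus\m^0,
\]
where $\ell\subset\g(-1)$ is Lagrangian for the form $\chi([{}_-,{}_-])$. We
write $\m_\chi$ for $\{x-\chi(x):x\in\m\}$, and similarly for $\m^0$. A
\emph{Whittaker module} is a module $M$ on which $\m_\chi$ acts locally
nilpotently. Its subspace killed by $\m_\chi$ is denoted $\Wh(M)$. For a
Harish-Chandra bimodule $X$, put
\[
X_\dagger=(X/X\m^0_\chi)^{\ad\,\n}.
\]
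The algebra $U_\dagger$ is the finite $W$-algebra. The group $Q$ acts on it,
and it contains $\mathrm{Lie}(Q)$. For a $Q$-equivariant bimodule, we require
that the differential of the $Q$-action is the adjoint action of
$\mathrm{Lie}(Q)$. We use the following facts.
\begin{enumerate}[(W1)]
\item The functor $X\mapsto X_\dagger$ is exact and monoidal. It identifies
$\cA$ with a full subcategory, closed under subquotients, of the category of
finite dimensional $Q$-equivariant $A_\dagger$-$A_\dagger$-bimodules. The
category $\cA$ is semi-simple. See \cite[Theorem~1.3.1, Corollary~1.3.2 and
Subsection~3.5]{Lo11}.
\item For any $\ell$, the natural map
$X_\dagger\to(X/X\m_\chi)^{\ad\,\m}$ is bijective. See \cite{GG} for $X=U$,
and \cite{Gi} and \cite[Subsection~3.5]{Lo11} for bimodules.
\item The functor $\Wh$ is exact on Whittaker modules, and each Whittaker
module $M$ is generated by $\Wh(M)$. See \cite{Sk}.
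\end{enumerate}
These facts hold over every algebraically closed field of characteristic
zero. All the constructions commute with field extensions, so (W3) holds over
every field of characteristic zero.

\subsection{Algebras in $\cA$}\label{s2.4}

A unital algebra $\sB$ in $\cA$ is \emph{connected} if
$\Hom_\cA(A,\sB)$ has dimension one. It is \emph{simple} if it is non-zero and
has no two-sided ideals other than $0$ and $\sB$. For example, $A$ is
connected and simple.

\begin{lemma}\label{lem-simple}
If $\sB$ is a simple algebra in $\cA$, then $\sB_\dagger$ is semi-simple and
$\Gamma$ permutes its simple factors transitively.
\end{lemma}

\begin{proof}
By (W1), every $Q$-stable ideal of $\sB_\dagger$ comes from an ideal of $\sB$.
Apply this first to the radical and then to the sum of an orbit of simple
factors.
\end{proof}

In particular, the equivariant $A_\dagger$-$A_\dagger$-bimodules form a fusion
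category. Hence so does $\cA$, cf. \cite{LO} and \cite[Section~4.11]{EGNO}.

If $\sB$ is connected and simple, then the right $\sB$-modules in $\cA$ form a
semi-simple category, by (W1), Lemma~\ref{lem-simple} and the reductivity of
$Q$. Thus the connected simple algebras are the internal endomorphism algebras
of simple objects in indecomposable semi-simple module categories over $\cA$.
There are finitely many such categories, see \cite[Chapters~7 and 9]{EGNO}.
Therefore \emph{$\cA$ contains finitely many connected simple algebras}, up to
isomorphism.

\subsection{Highest weight modules}\label{s2.5}

Let $\lambda$ be a dominant weight, in the sense that the Verma module
$M(\lambda)$ is projective in $\mathcal{O}$, with the central character of
$I$. The functor $T=\cL(M(\lambda),{}_-)$ is exact on $\mathcal{O}$. For
$X\in\cH$, the natural map $X\to T(X\otimes_UM(\lambda))$ is bijective, see
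\cite{BG} or \cite[Kapitel~6]{Ja}.

It follows that, for $X\in\Irr$, the module $X\otimes_UM(\lambda)$ has simple
top. We call this top $L_X$. It satisfies $T(L_X)\cong X$ and $\Ann(L_X)=I$.
We set $L_I:=L_{A_0}$.

For $\lambda=0$, write $L_w=L(w\cdot0)$. Then $L_I=L_d$, where $d$ is the
Duflo involution in the left cell of $I$. The modules $L_X$ are the $L_w$ with
$w$ in the intersection $\mathtt{H}$ of the left and the right cell of $d$,
see \cite[Kapitel~7]{Ja}.

\section{Kostant's problem}\label{s3}

\subsection{Classical Kostant's problem}\label{s3.1}

For a simple $\g$-module $L$, let $\bK(L)\in\{\mathtt{true},\mathtt{false}\}$
record whether the map $U\to\cL(L,L)$ is surjective. We call $L$ \emph{Kostant
positive} or \emph{Kostant negative}, accordingly.

\subsection{Known results on Kostant's problem}\label{s3.2}

The following results are the closest to ours.
\begin{itemize}
\item For simple highest weight modules $L$, the algebras $\cL(L,L)$ are
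studied as orders in \cite{JS} and by means of $X\mapsto X_\dagger$ in
\cite{Lo15}. The description of $\cL(L_d,L_d)$ as a maximal extension by
smaller simple modules is in \cite{KaM}. It is the model for the closed
bimodules used below.
\item In the principal block, $\bK(L_w)$ is constant on left cells in type
$A$, see \cite{MS}. This fails in type $B_2$, see \cite[9.5]{Jo80}. In all
types, $\bK(L_w)$ is compared with $\bK(L_d)$ in \cite[Theorem~C]{KMM}.
\item Explicit answers for permutations are given in
\cite{MMM22,CM25,CM26}, see also the correction \cite{KM26}.
\item Simple modules with minimal annihilator are studied in \cite{KhM} and
Whittaker modules in \cite{Ch}. In type $A$, \cite[Section~11]{MS} obtains
positive answers for suitable translates of arbitrary simple modules.
\item The birepresentations generated by simple modules outside $\mathcal{O}$
are studied in \cite{MMM23}, mostly in the holonomic case.
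\end{itemize}
The proof of Theorem~\ref{thm-main} does not depend on these results.

\section{Main result}\label{s4}

\subsection{Formulation of the main result}\label{s4.1}

For a simple module $L$ with annihilator $I$ and for $X\in\Irr$, set
\[
m_X(L)=\dim\Hom_\g(X\otimes_UL,L).
\]

\begin{theorem}\label{thm-main}
Let $I$ be any primitive ideal of $U$.
\begin{enumerate}[$($a$)$]
\item\label{main-a} Let $L$ be a simple module with annihilator $I$. Then
$\cL(L,L)\in\cH$, and its image $\sB_L$ in $\cA$ is a connected simple algebra.
This algebra determines $\cL(L,L)$ up to an algebra isomorphism compatible
with the map from $U$. As a bimodule,
\[
\cL(L,L)\cong\bigoplus_{X\in\Irr}\cL(L_I,L_X)^{\oplus m_X(L)}.
\]
\item\label{main-b} Every connected simple algebra in $\cA$ is isomorphic to
$\sB_L$, for some simple module $L$ with annihilator $I$.
\item\label{main-c} A simple module $L$ with annihilator $I$ is Kostant
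positive if and only if $L_I$ is Kostant positive and $m_X(L)=0$ for all
$X\in\Irr\setminus\{A_0\}$.
\end{enumerate}
\end{theorem}

Claims~\eqref{main-a} and \eqref{main-c} are proved in Subsection~\ref{s4.3},
and Claim~\eqref{main-b} in Section~\ref{s5}.

\subsection{Auxiliary lemmata}\label{s4.2}

By a \emph{Harish-Chandra algebra} we mean an algebra $B$ with a unital
homomorphism $A\to B$ which makes $B$ an object of $\cH$.

\begin{lemma}\label{lem-prime}
Let $B$ be a prime Harish-Chandra algebra containing $A$. Then $B$ has no
non-zero small subbimodule, and its image in $\cA$ is a simple algebra.
\end{lemma}

\begin{proof}
By \eqref{eq-small}, the largest small subbimodule of $B$ is an ideal, and its
product with $BA_0B$ is zero. Hence it vanishes.

Let $J\subset B$ be a subbimodule representing a non-zero ideal of the image
of $B$. Then $BJB$ represents the same ideal. The algebra $B/BJB$ has smaller
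Gelfand--Kirillov dimension than $B$, so it is small.
\end{proof}

Call $Y\in\cH$ \emph{closed} if $\Hom_\cH(X',Y)\to\Hom_\cH(X,Y)$ is bijective
for every morphism $X\to X'$ with small kernel and cokernel. A closed $Y$ has
no non-zero small subbimodule, and the definition of a Serre quotient gives
\begin{equation}\label{eq-closed}
\Hom_\cH(X,Y)=\Hom_\cA(X,Y)\quad\text{for all }X\in\cH.
\end{equation}

\begin{lemma}\label{lem-closed}
If $L$ and $L'$ are simple modules with annihilator $I$, then $\cL(L,L')$ is a
closed object of $\cH$.
\end{lemma}

\begin{proof}
We have $\Hom_\g(E,\cL(L,L'))\cong\Hom_\g(L,E^*\otimes L')$. This space is
finite dimensional, since $E^*\otimes L'$ is noetherian and $\End_\g(L)=\C$.
Hence $\cL(L,L')\in\cH$.

We have $L=A_0L$, so $C\otimes_AL=0$ for every small $C$. Let $X\to X'$ have
small kernel and small cokernel $C$. Then $X\otimes_AL\to X'\otimes_AL$ is
surjective, and its kernel is a quotient of $\mathrm{Tor}_1^A(C,L)$. This
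kernel is killed by $A_0$, so it has no non-zero homomorphism to $L'$. Now
apply \eqref{eq-adj}.
\end{proof}

\begin{lemma}\label{lem-hw}
For $Y\in\Irr$, the bimodule $\cL(L_I,L_Y)$ is isomorphic to $Y$ in $\cA$.
\end{lemma}

\begin{proof}
Let $N$ be the kernel of $A_0\otimes_UM(\lambda)\to L_I$. Then $T(N)=0$. For
$X\in\Irr$, the module $X\otimes_UN$ is a quotient of some $E\otimes N$, and
$T(E\otimes N)\cong E\otimes T(N)=0$. Since $T(L_Y)\neq0$, there is no non-zero
map from $X\otimes_UN$ to $L_Y$. Therefore
\begin{align*}
\Hom_\g(X\otimes_UL_I,L_Y)
&\cong\Hom_\g(X\otimes_UA_0\otimes_UM(\lambda),L_Y)\\
&\cong\Hom_\cH(X\otimes_AA_0,Y)\cong\Hom_\cH(X,Y).
\end{align*}
The last step holds because $X\otimes_AA_0\to X$ is surjective with small
kernel. The claim follows from \eqref{eq-adj}, Lemma~\ref{lem-closed},
\eqref{eq-closed} and the semi-simplicity of $\cA$.
\end{proof}

By these two lemmata, every object of $\cA$ has a closed representative. By
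\eqref{eq-closed}, this representative is unique. If the object is an algebra,
then its multiplication and unit lift uniquely, and the closed representative
becomes a Harish-Chandra algebra.

\subsection{The algebra attached to a simple module}\label{s4.3}

Let $L$ be simple with annihilator $I$. The algebra $\cL(L,L)$ acts faithfully
and irreducibly on $L$, so it is prime. By Lemmata~\ref{lem-prime} and
\ref{lem-closed}, the algebra $\sB_L$ is simple and $\cL(L,L)$ is its closed
representative. Further, $\Hom_\cA(A,\sB_L)=\End_\g(L)=\C$, so $\sB_L$ is
connected.

By \eqref{eq-adj} and \eqref{eq-closed}, the multiplicity of $X$ in $\sB_L$ is
$m_X(L)$. Hence the two sides of the formula in Claim~\eqref{main-a} are closed
and isomorphic in $\cA$. This proves Claim~\eqref{main-a}.

If $m_X(L)\neq0$ for some $X\neq A_0$, then $A\to\cL(L,L)$ is not even an
isomorphism in $\cA$. Otherwise $\sB_L$ is the unit algebra, and so is
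$\sB_{L_I}$ by Lemma~\ref{lem-hw}. In that case $\cL(L,L)\cong\cL(L_I,L_I)$,
compatibly with the maps from $U$. This proves Claim~\eqref{main-c}.

\section{Construction of simple modules}\label{s5}

In this section we prove Theorem~\ref{thm-main}\eqref{main-b}. If
$\mathbb{O}=\{0\}$, then $A$ is a matrix algebra, $\cA$ is the category of
vector spaces, and there is nothing to prove. So we assume that $e\neq0$.

\subsection{A line of Whittaker characters}\label{s5.1}

The orbit $\mathrm{Ad}(G_0)e\cong G_0/Q$ is open in $\g(2)$. It has the Galois
cover $G_0/Q^\circ$ with group $\Gamma$, and this cover is irreducible because
$G_0$ is connected. By Bertini's theorem \cite[Th\'eor\`eme~6.3]{Jou}, the
preimage in $G_0/Q^\circ$ of a general affine line in $\g(2)$ is irreducible.
Fix such a line. Choose a parametrization $e(t)=e_0+te_1$ of it and an element
$u\in\g(-2)$ such that
\[
(e(t),u)=t.
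\]

Let $K=\C(t)$ and let $\Omega$ be an algebraic closure of $K$. We write $a'$
for the derivative of $a\in\Omega$ with respect to $t$. Choose
$g\in G_0(\Omega)$ with $\mathrm{Ad}(g)e=e(t)$. For
$\sigma\in\mathrm{Gal}(\Omega/K)$, the element $g^{-1}\sigma(g)$ lies in
$Q(\Omega)$. By the choice of the line, the resulting homomorphism
\begin{equation}\label{eq-gal}
\mathrm{Gal}(\Omega/K)\longrightarrow\Gamma
\end{equation}
is surjective.

Put $\chi_t=(e(t),{}_-)$. Choose a Lagrangian subspace
$\ell\subset K\otimes\g(-1)$ for the form defined by $\chi_t$, and put
$\m=\ell\oplus(K\otimes\m^0)$. Whittaker modules over $K$ are taken with respect
to $\m$ and $\chi_t$. For a Harish-Chandra algebra $B$, set
\[
P_B=(K\otimes B)/(K\otimes B)\m_{\chi_t},\qquad B_t=\Wh(P_B).
\]

\begin{lemma}\label{lem-form}
The functor $\Wh$ is an equivalence between Whittaker $K\otimes B$-modules and
$B_t$-modules. We have $\Omega\otimes_KB_t\cong\Omega\otimes B_\dagger$. If the
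image of $B$ in $\cA$ is a simple algebra, then $B_t$ is a simple $K$-algebra.
\end{lemma}

\begin{proof}
The module $P_B$ is Whittaker, because $\ad\,\m$ is locally nilpotent on
$K\otimes B$. It represents $\Wh$. By (W3), it is a finitely generated
projective generator of the Whittaker category. Its endomorphism algebra is
$B_t^{\mathrm{op}}$, which gives the first claim.

By (W2), $\Omega\otimes_KB_t$ is the reduction of $\Omega\otimes B$ with respect
to $\chi_t$, $\m^0$ and $\n$. The element $g$ identifies this reduction with
$\Omega\otimes B_\dagger$. Under this identification, $\sigma$ acts as
$\sigma\otimes1$ followed by $g^{-1}\sigma(g)$. If the image of $B$ is simple,
then Lemma~\ref{lem-simple} and \eqref{eq-gal} show that this algebra is
semi-simple and that the Galois group permutes its simple factors
transitively. So $B_t$ is simple.
\end{proof}

\subsection{A module with a connection}\label{s5.2}

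Fix a connected simple algebra in $\cA$, and let $B$ be its closed
representative. Then $B^{\ad\,\g}=\C$ by \eqref{eq-closed}. The center $F$ of
$B_t$ is a finite extension of $K$. By Tsen's theorem, $B_t=\End_F(V)$ for a
finite dimensional $F$-space $V$.

Let $M$ be the Whittaker $K\otimes B$-module with $\Wh(M)=V$. It is simple, with
endomorphism algebra $F$. The algebra $B$ acts faithfully on $M$. Indeed, a
proper quotient of $B$ is small, and so has no non-zero Whittaker modules by
Lemma~\ref{lem-form}. As $B$ is not small, the same argument shows that $B$
contains $A$.

A \emph{connection} on $M$ is a $\C$-linear map $\nabla:M\to M$ which commutes
with $B$ and satisfies $[\nabla,a]=a'$ for $a\in K$. Then $[\nabla,{}_-]$ is a
derivation of $F$, so $[\nabla,a]=a'$ for all $a\in F$. Let
$D=\C\langle t,\nabla\rangle$ be the Weyl algebra and
$D_K=K\langle\nabla\rangle$ its localization.

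\begin{lemma}\label{lem-conn}
There is a connection on $M$ for which every element of $\cL_{D_K}(M,M)$
commutes with $F$. Moreover, $\cL_{D_K}(M,M)\in\cH$.
\end{lemma}

\begin{proof}
Let $B$ act diagonally on $M\oplus M$, and let $a\in K$ act by
$a(m,n)=(am,an+a'm)$. This is a self-extension of the $K\otimes B$-module $M$,
and hence a Whittaker module. It splits because $B_t$ is semi-simple. A
splitting has the form $m\mapsto(m,\nabla m)$, where $\nabla$ is a connection.

Set $H_E=\Hom_{K\otimes U}(E\otimes M,M)$. The module $E\otimes M$ is Whittaker
and finitely generated over $K\otimes U$. By (W3), it is generated by finitely
many Whittaker vectors. Their images must lie in $V$, so $\dim_KH_E<\infty$.
The operator $[\nabla,{}_-]$ is a connection on $H_E$, and its space of
horizontal vectors is $\Hom_\g(E,\cL_{D_K}(M,M))$. This space has dimension at
most $\dim_KH_E$ over $\C$. Hence $\cL_{D_K}(M,M)\in\cH$, for any connection.

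The algebra $F\otimes_KF$ is a product of fields, and it acts on $H_E$. So $H_E$
is a direct sum of components indexed by these fields, each stable under the
connection. The component of the diagonal factor consists of the $F$-linear
maps. We must arrange that the other components have no non-zero horizontal
vectors.

Write $F=K(\varphi)$ and let $F_1$ be a non-diagonal factor. The image $\eta$ of
$\varphi\otimes1-1\otimes\varphi$ in $F_1$ is non-zero. It does not belong to
$\C$, since otherwise the roots of the minimal polynomial of $\varphi$ would be
stable under translation by $\eta$.

Replacing $\nabla$ by $\nabla+c\varphi'$, where $c\in\C$, adds $c\eta'$ to the
connection on the $F_1$-component. A horizontal vector for the new connection
spans a rank one differential submodule for the old one, given by $-c\eta'$.
For different $c$, these rank one modules are not isomorphic. Indeed, a
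non-zero multiple of $d\eta$ has no residues, so it cannot equal $da/a$ for
$a\in F_1$. A finite dimensional differential module has finitely many
composition factors. So each pair $(E,F_1)$ excludes finitely many values of
$c$. There are countably many pairs, and hence a suitable $c$ exists.
\end{proof}

From now on, $\nabla$ is as in Lemma~\ref{lem-conn}.

\subsection{Adjointly finite endomorphisms}\label{s5.3}

\begin{lemma}\label{lem-end}
We have $\cL_{D_K}(M,M)=B$.
\end{lemma}

\begin{proof}
The Harish-Chandra algebra $C=\cL_{D_K}(M,M)$ contains $B$. If $J$ is a non-zero
ideal of $C$, then $JM$ is a non-zero $K\otimes B$-submodule, so $JM=M$. Hence
$C$ is prime. By Lemmata~\ref{lem-prime} and \ref{lem-form}, the algebra $C_t$
is simple.

Now $M$ is a Whittaker $K\otimes C$-module, and $C$ commutes with $F$. Thus $C_t$
embeds into $\End_F(V)=B_t$. It follows that $\dim C_\dagger\leq\dim B_\dagger$,
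so $C/B$ is small by (W1). Since $B$ is closed, the inclusion $B\subset C$
splits. The complement is small, and so it is zero by Lemma~\ref{lem-prime}.
\end{proof}

\subsection{Simplicity}\label{s5.4}

\begin{lemma}\label{lem-irr}
The module $M$ is simple over $D_K\otimes U$.
\end{lemma}

\begin{proof}
We have $\Omega\otimes_KM=\bigoplus_\tau M^\tau$, where $\tau$ runs through the
$K$-embeddings of $F$ into $\Omega$. Each $M^\tau$ is a simple
$\Omega\otimes B$-module and is stable under $\nabla$. We claim that $M^\tau$ is a
direct sum of $\nabla$-stable simple $\Omega\otimes U$-modules.

Twist the action of $B$ on $M^\tau$ by $g$, and replace $\nabla$ by
$\nabla-g'g^{-1}$. The new connection commutes with the new action. As
$g'g^{-1}\in\Omega\otimes\g$, this does not affect the claim. Now $M^\tau$ is
Whittaker for the constant character $\chi$ and for some Lagrangian subspace of
$\Omega\otimes\g(-1)$. By (W2), we have $\Wh(M^\tau)\cong\Omega\otimes V_0$ for a
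simple $B_\dagger$-module $V_0$.

The algebras $A_\dagger$ and $B_\dagger$ are semi-simple. So we can choose
elements $\varepsilon_1,\dots,\varepsilon_k\in B_\dagger$ which commute with
$A_\dagger$ and act on $V_0$ as the projections of a decomposition into simple
$A_\dagger$-modules. Let $\pi_1,\dots,\pi_k$ be the corresponding
$\Omega\otimes U$-endomorphisms of $M^\tau$. It is enough to show that they
commute with $\nabla$.

Let $M^0\subset M^\tau$ be the subspace killed by $\m^0_\chi$. It is stable under
$\nabla$, $\n$ and $B_\dagger$, and the action of $B_\dagger$ commutes with those
of $\nabla$ and $\n$. The action of $U(\n)$ on $M^0$ factors through the Weyl
algebra of $\g(-1)$, and our Lagrangian subspace acts locally nilpotently. By
Kashiwara's lemma, $M^0=U(\n)\Wh(M^\tau)$. Hence $\pi_i$ agrees with
$\varepsilon_i$ on $M^0$. The $\Omega\otimes U$-endomorphism $[\nabla,\pi_i]$
therefore vanishes on $M^0$, which generates $M^\tau$. This proves the claim.

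Thus $\Omega\otimes_KM$ is semi-simple over $\Omega\langle\nabla\rangle\otimes U$.
Let $M_1\subset M$ be a $D_K\otimes U$-submodule, and choose a projection of
$\Omega\otimes_KM$ onto $\Omega\otimes_KM_1$. As $M$ is finitely generated, this
projection is defined over a finite Galois extension of $K$. Averaging it gives
a $D_K\otimes U$-linear projection of $M$ onto $M_1$. By Lemma~\ref{lem-end}, the
latter belongs to $B^{\ad\,\g}=\C$. So $M_1=0$ or $M_1=M$.
\end{proof}

\subsection{A lattice}\label{s5.5}

Fix $0\neq v\in M$. We have $\nabla v=rv$ for some $r\in K\otimes B$. Choose a
non-constant $p\in\C[t]$ with $pr\in\C[t]\otimes B$, and replace $\nabla$ by
$\nabla+p^{-2}$. This does not change the image of $D_K$ in $\End_\C(M)$, so
Lemmata~\ref{lem-end} and \ref{lem-irr} remain valid. Now
\[
\nabla v=(p^{-2}+r)v,
\]
and $M_0=(\C[t,p^{-1}]\otimes B)v$ is a $D\otimes B$-submodule with $KM_0=M$.

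\begin{lemma}\label{lem-lattice}
The module $M_0$ is simple over $D\otimes U$, and $\cL_D(M_0,M_0)=B$.
\end{lemma}

\begin{proof}
We first prove simplicity over $D\otimes B$. Let $M_1\subset M_0$ be a non-zero
submodule and set $J=\{q\in\C[t,p^{-1}]:qv\in M_1\}$. This is a
$\C[t]$-submodule. It is non-zero because $M$ is simple over $K\otimes B$. For
$q\in J$, we have
\[
p^2\nabla(qv)=p^2q'v+qv+p(pr)qv,
\]
so $p^2q'\in J$. Hence the generator $q_0$ of $J\cap\C[t]$ divides $p^2q_0'$.
Every root of $q_0$ is therefore a root of $p$, and $J$ contains a power of $p$.
Further, if $p^j\in J$ for some $j\in\mathbb{Z}$, then the equality
\[
p\nabla(p^jv)=jp'p^jv+p^{j-1}v+(pr)p^jv
\]
gives $p^{j-1}\in J$. Thus $J=\C[t,p^{-1}]$ and $M_1=M_0$.

Now let $M_1\subset M_0$ be a non-zero $D\otimes U$-submodule. By
Lemma~\ref{lem-irr}, the quotient $M_0/M_1$ is a torsion $\C[t]$-module. As $B$
is a finitely generated left $U$-module, there is a non-zero $q\in\C[t]$ with
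$Bqv\subset M_1$. So $\{m\in M_0:Bm\subset M_1\}$ is a non-zero
$D\otimes B$-submodule of $M_0$. It equals $M_0$, and hence $M_1=M_0$.

Finally, $B\subset\cL_D(M_0,M_0)$. Localization embeds the latter algebra into
$\cL_{D_K}(M,M)$, which is $B$ by Lemma~\ref{lem-end}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}\eqref{main-b}}\label{s5.6}

Let $\mathcal{K}$ be the category of $D\otimes U$-modules on which $t-u$ acts
locally nilpotently. Since $\chi_t(u)=t$, we have $M_0\in\mathcal{K}$.

\begin{lemma}\label{lem-dr}
The functor $N\mapsto N/\nabla N$ is an equivalence from $\mathcal{K}$ to the
category of all $U$-modules.
\end{lemma}

\begin{proof}
The derivation $\ad(\nabla\otimes u)$ of $D\otimes U$ is locally nilpotent. Its
exponential $\Phi$ satisfies
\[
\Phi(t-u)=t,\qquad\Phi(\nabla)=\nabla,\qquad
\Phi^{\pm1}(x)-x\in\nabla(D\otimes U)\ \text{ for }x\in U.
\]
Twisting by $\Phi^{-1}$ identifies $\mathcal{K}$ with the category of modules on
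which $t$ acts locally nilpotently, and it does not change the $U$-module
$N/\nabla N$. By Kashiwara's lemma, the latter category consists of the modules
$(D/Dt)\otimes N_0$, where $N_0$ is a $U$-module, and the cokernel of $\nabla$ is
an equivalence on it.
\end{proof}

Set $L=M_0/\nabla M_0$. By Lemmata~\ref{lem-lattice} and \ref{lem-dr}, this is a
simple $U$-module. The element $u$ acts nilpotently on each $E$, so
$E\otimes M_0\in\mathcal{K}$. The image of this module under our equivalence is
$E\otimes L$. Hence
\[
\Hom_{D\otimes U}(E\otimes M_0,M_0)\cong\Hom_\g(E\otimes L,L)
\]
for all $E$. This means that the natural algebra homomorphism
$B=\cL_D(M_0,M_0)\to\cL(L,L)$ is bijective. Since $B$ contains $A$, we have
$\Ann(L)=I$. This completes the proof of Theorem~\ref{thm-main}.

\section{Consequences}\label{s6}

\subsection{Type $A$}\label{s6.1}

\begin{corollary}\label{cor-A}
Let $\g=\mathfrak{sl}_n$.
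\begin{enumerate}[$($a$)$]
\item The category $\cA$ is equivalent to the representation category of a
quotient $\Gamma_I$ of the cyclic group $Z$. The algebras $\cL(L,L)$, where $L$
is simple with annihilator $I$, correspond bijectively to the subgroups of
$\Gamma_I$. For every such $L$, we have $\cL(L,L)^Z\cong\cL(L_I,L_I)$.
\item We have $\bK(L)=\bK(L_I)$ in each of the following cases:
\begin{itemize}
\item the central character of $L$ is integral;
\item $\mathfrak{h}$ acts locally finitely on $L$;
\item the sizes of the Jordan blocks of $e$ have greatest common divisor $1$.
\end{itemize}
\end{enumerate}
\end{corollary}

\begin{proof}
Here $Q=ZQ^\circ$, and the order of $\Gamma$ is the greatest common divisor of
the block sizes. As $Z$ acts trivially on $A_\dagger$, Lemma~\ref{lem-simple}
shows that $A_\dagger$ is a matrix algebra. Taking the centralizer of
$A_\dagger$ identifies equivariant bimodules with representations of $\Gamma$.
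By (W1), $\cA$ then consists of the representations of a quotient $\Gamma_I$.

The group $Z$ acts on each $X\in\Irr$ by the corresponding character, and this
character is trivial only for $X=A_0$. The connected simple algebras with an
action of a cyclic group are the algebras of functions on its quotients. Now
Claim~(a) follows from Theorem~\ref{thm-main}.

For Claim~(b), it is enough to check that $Z$ acts trivially on $\cL(L,L)$. The
highest weight of $L_X$ has the form $w\cdot\lambda$, so the weights of
$X\cong T(L_X)$ are congruent to $w\cdot\lambda-\lambda$ modulo the root
lattice. In the first case, they lie in the root lattice. In the second case,
all generalized weights of $L$ lie in one coset of the root lattice, so all
weights of $\cL(L,L)$ lie in the root lattice. In the third case, $\Gamma$ is
trivial.
\end{proof}

Combining this with the main result of \cite{MMM22}, see also \cite{KM26}, we
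obtain the following.

\begin{corollary}\label{cor-fc}
Let $w\in S_n$ be fully commutative, and let $L$ be any simple
$\mathfrak{sl}_n$-module with $\Ann(L)=\Ann(L_w)$. Then $L$ is Kostant positive
exactly when each pair of non-nested caps in the Temperley--Lieb diagram of $w$
has a propagating line between them.
\end{corollary}

In the same way, the tables of \cite{KMM,CM25} answer Kostant's problem for all
simple $\mathfrak{sl}_n$-modules with trivial central character, for $n\leq7$.

\subsection{The trivial central character in other types}\label{s6.2}

Let $I=\Ann(L_d)$ for a Duflo involution $d$, and let $\mathtt{H}$ be as in
Subsection~\ref{s2.5}. Suppose that $d$ is not in one of the three exceptional
two-sided cells in types $E_7$ and $E_8$. Then $\cA$ is the convolution category
of $\Gamma'$-equivariant vector bundles on $Y\times Y$, for a finite group
$\Gamma'$ and a transitive $\Gamma'$-set $Y$, see \cite{BFO,LO}.

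\begin{corollary}\label{cor-cells}
Under these assumptions, all simple modules with annihilator $I$ are Kostant
positive if and only if $L_d$ is Kostant positive and $\mathtt{H}=\{d\}$.
\end{corollary}

\begin{proof}
If $\mathtt{H}=\{d\}$, then $\Irr=\{A_0\}$ and
Theorem~\ref{thm-main}\eqref{main-c} applies. Otherwise, $\cA$ contains a
connected simple algebra different from the unit. If $|Y|>1$, take the algebra
of $Y\times Y$-matrices. If $|Y|=1$, take the algebra of functions on $\Gamma'$.
By Theorem~\ref{thm-main}\eqref{main-b}, this algebra comes from a simple
module, and that module is Kostant negative.
\end{proof}

\subsection{Sanity check: comparison with known examples}\label{s6.3}

Take $\g=\mathfrak{sl}_2$, and let $A$ be the even part of the Weyl algebra
$\C\langle x,\partial\rangle$. Then $\Gamma_I$ has order two, so
Corollary~\ref{cor-A} gives two algebras: $A$ and the whole Weyl algebra. The
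module $\C[x^2]$ gives the first one. The second one comes from $\C[x]e^x$, which
stays simple over $A$.

In type $B_2$, with simple reflections $s_1$ and $s_2$, the involution $d=s_1$
has $\mathtt{H}=\{s_1,s_1s_2s_1\}$. So Corollary~\ref{cor-cells} gives a Kostant
negative module with annihilator $\Ann(L_{s_1})$. This agrees with Joseph's
example in \cite[9.5]{Jo80}.

In type $G_2$, one of the two subregular left cells has $\cA$ equivalent to the
representation category of $S_3$. This category has five connected simple
algebras: the functions on the four transitive $S_3$-sets, and the
endomorphisms of the two-dimensional simple module. So exactly five algebras
$\cL(L,L)$ occur for this annihilator. Their multiplicities along $\mathbb{O}$
are $1$, $2$, $3$, $4$ and $6$ times that of $A$.

\subsection{The remaining problem}\label{s6.4}

By Theorem~\ref{thm-main}, the ideal $I$ is the annihilator of some Kostant
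positive simple module if and only if $\bK(L_I)=\mathtt{true}$, that is, if and
only if the bimodule $U/I$ is closed. This holds for maximal $I$, since then
there are no non-zero small bimodules. It also holds for minimal $I$, since
simple Verma modules are Kostant positive by \cite[Corollary~6.4]{Jo80}. A
combinatorial description of all $I$ for which $U/I$ is closed is not known,
even in type $A$.

\end{document}
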